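\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{proposition}{Proposition}[subsection]
\newtheorem{assumption}{Assumption}
\renewcommand{\theassumption}{D\arabic{assumption}}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[subsection]

\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\Ave}{Ave}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\bc}{\mathbf c}
\newcommand{\bd}{\mathbf d}
\newcommand{\bw}{\mathbf w}
\newcommand{\bL}{\mathbf L}
\newcommand{\bM}{\mathbf M}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\bU}{\mathbf U}
\newcommand{\bV}{\mathbf V}
\newcommand{\bX}{\mathbf X}
\newcommand{\bY}{\mathbf Y}
\newcommand{\cR}{\mathcal R}
\newcommand{\cE}{\mathcal E}
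\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Four-Point Contrasts and Dependence Metrics\\ in High Dimension: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the main theorems of Zhu, Yao, Zhang and Shao on distance covariance and Hilbert--Schmidt covariance in high dimension. These theorems state that each sample statistic is, to first order, a multiple of the sum of squared componentwise sample cross-covariances, and that for fixed sample size $n$ a unified statistic converges to a Gaussian bilinear form of rank $n(n-3)/2$. Our argument rests on one counting identity, which writes a $\mathcal U$-centered entry as a sum of four-point contrasts. The leading term, the projection property and the rank all follow from it. Completing a square then bounds the remainder for every sample, so fixed and growing sample sizes are handled by the same inequality. For distance covariance, and for the Gaussian and Laplacian kernels, the expansion needs no restriction on the growth of $n$.
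\end{abstract}

\section{Introduction}

Whether two random vectors $X\in\mathbb R^p$ and $Y\in\mathbb R^q$ are independent is one of the oldest questions in nonparametric statistics. In low dimension it can be addressed by the rank tests of \citet{H48} and \citet{BKR61}, by the sign covariance of \citet{BD14}, by distance covariance [\citet{SRB07}], or by the Hilbert--Schmidt independence criterion [\citet{G08}], here called Hilbert--Schmidt covariance.

In high dimension, pairwise distances concentrate [\citet{HMN05}], and the last two metrics behave differently. \citet{SR13} obtained a $t$ limit for studentized distance correlation when the sample size $n$ is fixed and $p\wedge q\to\infty$. \citet{ZYZS} showed that in this regime the statistic sees only linear dependence. \citet{CZ21} extended their analysis to a wider class of distances, and \citet{GFLS21} and \citet{HS21} proved central limit theorems when $n$ and the dimensions grow together.

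Specifically, \citet{ZYZS} designate two results as their main theorems. The first, their Theorem 2.1.1, is the expansion
\begin{equation}\label{intro1}
dCov_n^2(\bX,\bY)=\frac1\tau\sum_{i=1}^p\sum_{j=1}^q\cov_n^2(\mathcal X_i,\mathcal Y_j)+\cR_n
\end{equation}
with a rate for the remainder $\cR_n$. Here $\tau$ is a scale constant and $\cov_n^2(\mathcal X_i,\mathcal Y_j)$ is an unbiased estimator of $\cov^2(x_i,y_j)$. The second, their Theorem 2.2.1, concerns a statistic $uCov_n^2$ built from componentwise kernels. It states that
\begin{equation}\label{intro2}
uCov_n^2(\bX,\bY)\overset d\to\nu^{-1}\bc^T\bM\bd,\qquad \nu=n(n-3)/2,
\end{equation}
where $(\bc,\bd)$ is Gaussian and $\bM$ is a projection of rank $\nu$. We prove both theorems under the original assumptions, together with the versions of \eqref{intro1} for kernels and for growing $n$. Theorems and assumptions are numbered as in the 2019 preprint.

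The original proof of \eqref{intro1} uses an integral form of Taylor's remainder and a lemma of \citet{PSY15}. It expands the statistic into sums over pairs, triples and quadruples, and then regroups these sums. A further truncation argument is needed when $n$ grows. The proof of \eqref{intro2} is a separate computation with $n^2\times n^2$ Kronecker products and block matrices. The closest later work is \citet{Z26}, who shortens the algebra considerably. He identifies $\mathcal U$-centering as a least-squares residual by inverting the Gram matrix of an incidence design, which gives the projection and its rank. A second calculation, over the overlap patterns of two pairs, gives the three sums. To reach \eqref{intro1} by this route, one must still regroup the sums and estimate the remainder.

We replace all of this algebra by the single identity
\begin{equation}\label{count}
\sum_{t,v}\,(a_{su}-a_{sv}-a_{tu}+a_{tv})=(n-1)(n-2)\,\tilde a_{su},
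\end{equation}
where $\tilde a_{su}$ is the $\mathcal U$-centered entry and the sum is over all $t,v$ that make $s,t,u,v$ distinct. For squared Euclidean distances, the summand is $-2(X_s-X_t)^T(X_u-X_v)$, and this is where the covariances in \eqref{intro1} come from.

Several ingredients are known. Four-point contrasts of distances appear in \citet{L13} and \citet{BD14}. \citet{HS16} showed that $dCov_n^2$ is a U-statistic, and \citet{SDH22} use its representation by products of contrasts. The idempotence of $\mathcal U$-centering is due to \citet{SR14}, and the projection and its rank to \citet{ZYZS} and \citet{Z26}. The linearization of the distance is that of \citet{ZYZS}, and global bounds on its error are standard; see \citet{GFLS21} and \citet{HS21}. Our contribution is the economy of the argument: (i) one count yields all the algebra needed for \eqref{intro1} and \eqref{intro2}, with no matrix inversion and no regrouping of sums; (ii) one deterministic inequality controls $\cR_n$ in both asymptotic regimes; (iii) for growing $n$, this inequality removes a growth condition and one of the three terms in the original rate. The proofs, collected in the Appendix, use none of the results cited above.

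\subsection{Notations}

Let $(X_s,Y_s)$, $1\le s\le n$, be independent copies of $(X,Y)$, where $X=(x_1,\dots,x_p)^T$, $Y=(y_1,\dots,y_q)^T$ and $n\ge4$. The coordinates of $X_s$ and $Y_s$ are $x_{si}$ and $y_{sj}$. The full samples are $\bX$ and $\bY$, and the componentwise samples are $\mathcal X_i$ and $\mathcal Y_j$. We write $X'$ and $Y'$ for independent copies of $X$ and $Y$, and $|\cdot|$ for the Euclidean norm. The notation $Z\asymp_p1$ means that both $Z$ and $1/Z$ are $O_p(1)$.

An \emph{array} is a family $\ba=(a_{st})_{s\ne t}$ with $a_{st}=a_{ts}$. We regard it as a vector in $\mathbb R^N$, $N=\binom n2$. Diagonal entries are never used, as is required for the unbiased statistics. Let $\ba^2$ be the entrywise square and $\|\ba\|=N^{-1/2}|\ba|$ the root mean square of the entries. With $a_{s\cdot}=\sum_{t\ne s}a_{st}$ and $a_{\cdot\cdot}=\sum_sa_{s\cdot}$, the $\mathcal U$-centered array of \citet{SR14} is
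\[
\tilde a_{st}=a_{st}-\frac{a_{s\cdot}+a_{t\cdot}}{n-2}+\frac{a_{\cdot\cdot}}{(n-1)(n-2)}.
\]
Let $\bM$ be the $N\times N$ matrix of the linear map $\ba\mapsto\tilde\ba$, and put
\[
\ip\ba\bb=\frac1{n(n-3)}\sum_{s\ne t}\tilde a_{st}\tilde b_{st}=\nu^{-1}(\bM\ba)^T(\bM\bb),\qquad\nu=\frac{n(n-3)}2.
\]
Finally, $\Ave$ denotes the average over all ordered quadruples $(s,t,u,v)$ of distinct indices. The \emph{contrast} of $\ba$ on such a quadruple is
\[
\Delta\ba=a_{su}-a_{sv}-a_{tu}+a_{tv}.
\]
It vanishes on every \emph{additive} array $a_{st}=z_s+z_t$, and in particular on constant arrays.

\section{High Dimension Low Sample Size}

The limits in this section are taken as $p\wedge q\to\infty$ with $n$ fixed. The identities and inequalities hold for every $n\ge4$.

\subsection{Distance Covariance and Variants}

We begin with the only algebraic fact that we need.

\begin{proposition}\label{prop}
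For any arrays $\ba$ and $\bb$,
\begin{equation}\label{four}
\ip\ba\bb=\nu^{-1}\bb^T\bM\ba=\tfrac14\Ave(\Delta\ba\,\Delta\bb).
\end{equation}
The matrix $\bM$ is an orthogonal projection of rank $\nu$, and $|\ip\ba\bb|\le3\|\ba\|\,\|\bb\|$.
\end{proposition}

\begin{assumption}\label{D1}
There are constants $0<C_1\le C_2<\infty$ such that $C_1\le\var(z)\le E(z^2)\le C_2$ for every coordinate $z$ of $X$ or $Y$ and all $p,q$.
\end{assumption}

Set $\tau_X^2=E|X-X'|^2$, $\tau_Y^2=E|Y-Y'|^2$ and $\tau=\tau_X\tau_Y$. The relative fluctuation of a squared distance is
\[
L_X(X,X')=\frac{|X-X'|^2}{\tau_X^2}-1.
\]
Let $\bL_X$ be the array with entries $L_X(X_s,X_t)$, and define $L_Y$ and $\bL_Y$ in the same way. All our remainders are bounded in terms of
\[
\cE_n=\tau\big(\|\bL_X^2\|\,\|\bL_Y\|+\|\bL_X\|\,\|\bL_Y^2\|\big).
\]

\begin{assumption}\label{D2}
$L_X(X,X')=O_p(a_p)$ and $L_Y(Y,Y')=O_p(b_q)$, where each of
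\[
a_p,\quad b_q,\quad\tau_X^2a_p^3,\quad\tau_Y^2b_q^3,\quad\tau a_p^2b_q,\quad\tau a_pb_q^2
\]
tends to zero.
\end{assumption}

\subsubsection{Distance Covariance}

The unbiased sample distance covariance is $dCov_n^2(\bX,\bY)=\ip\ba\bb$ with $a_{st}=|X_s-X_t|$ and $b_{st}=|Y_s-Y_t|$. Define
\begin{align*}
\cov_n^2(\mathcal X_i,\mathcal Y_j)&=\tfrac14\Ave\big\{(x_{si}-x_{ti})(y_{sj}-y_{tj})(x_{ui}-x_{vi})(y_{uj}-y_{vj})\big\},\\
S_n&=\frac1\tau\sum_{i=1}^p\sum_{j=1}^q\cov_n^2(\mathcal X_i,\mathcal Y_j).
\end{align*}
Grouping the $4!$ orderings of each quadruple shows that $\cov_n^2$ is the fourth-order U-statistic of \citet{ZYZS}.

\begin{thm}\label{thm:dcov}
Let Assumption \ref{D1} hold.
\begin{itemize}
\item[(i)] The statistic $\cov_n^2(\mathcal X_i,\mathcal Y_j)$ is unbiased for $\cov^2(x_i,y_j)$, and
\[
dCov_n^2(\bX,\bY)=S_n+\cR_n,
\]
where, for every sample,
\begin{equation}\label{bounds}
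|S_n|\le\tfrac34\tau\|\bL_X\|\,\|\bL_Y\|,\qquad|\cR_n|\le\tfrac32\cE_n.
\end{equation}
\item[(ii)] If Assumption \ref{D2} also holds, then
\[
S_n=O_p(\tau a_pb_q),\qquad\cR_n=O_p(\tau a_p^2b_q+\tau a_pb_q^2)=o_p(1).
\]
In particular, $\cR_n=o_p(\tau a_pb_q)$.
\end{itemize}
\end{thm}

\begin{remark}\label{rem:ratio}
The last assertion is the sense in which \citet{ZYZS} prove the remainder to be of smaller order than the leading term. Assumptions \ref{D1} and \ref{D2} alone do not imply $\cR_n/S_n\to0$, since they allow $S_n=0<\cR_n$ with probability tending to one. Remark \ref{rem:t} gives a condition under which the ratio does tend to zero.
\end{remark}

\subsubsection{Hilbert--Schmidt Covariance}

Let $f$ and $g$ be continuously differentiable on $[0,\infty)$. As in the proof of \citet{ZYZS}, we require continuous second derivatives near $1$. The Gaussian and Laplacian kernels correspond to $e^{-z^2/2}$ and $e^{-z}$. Let $\gamma_\bX$ and $\gamma_\bY$ be the medians of the pairwise distances in the two samples. Then $hCov_n^2(\bX,\bY)=\ip{\mathbf r}{\mathbf h}$, where
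\[
r_{st}=f(|X_s-X_t|/\gamma_\bX),\qquad h_{st}=g(|Y_s-Y_t|/\gamma_\bY).
\]
Put $\rho_X=\tau_X/\gamma_\bX$, $\rho_Y=\tau_Y/\gamma_\bY$, $\kappa_X=\rho_Xf'(\rho_X)$ and $\kappa_Y=\rho_Yg'(\rho_Y)$. These quantities may be defined arbitrarily when a median is zero, an event whose probability tends to zero in our theorems.

\begin{thm}\label{thm:hcov}
Under Assumptions \ref{D1} and \ref{D2},
\begin{equation}\label{hexp}
\tau\,hCov_n^2(\bX,\bY)=\kappa_X\kappa_YS_n+\cR_n',
\end{equation}
where $S_n=O_p(\tau a_pb_q)$ and $\cR_n'=O_p(\tau a_p^2b_q+\tau a_pb_q^2)=o_p(1)$. Moreover, $\kappa_X\kappa_Y\overset p\to f'(1)g'(1)$. Thus $\kappa_X\kappa_Y\asymp_p1$ whenever $f'(1)g'(1)\ne0$, as is the case for the Gaussian and Laplacian kernels.
\end{thm}

\subsection{Studentized Test Statistics}

The studentized tests of \citet{ZYZS} are analyzed through a single statistic. For a symmetric kernel $k$, let $\mathbf k(i)$ be the array with entries
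\[
k_{st}(i)=k(x_{si},x_{ti})-E[k(x_{si},x_{ti})\mid x_{si}]-E[k(x_{si},x_{ti})\mid x_{ti}]+E[k(x_{si},x_{ti})].
\]
Define $\mathbf l(j)$ in the same way from a symmetric kernel $l$ and the sample $\mathcal Y_j$, and set
\[
\bU=p^{-1/2}\sum_{i=1}^p\mathbf k(i),\qquad\bV=q^{-1/2}\sum_{j=1}^q\mathbf l(j).
\]
The unified statistic is
\[
uCov_n^2(\bX,\bY)=\frac1{\sqrt{pq}}\sum_{i=1}^p\sum_{j=1}^q\ip{\mathbf k(i)}{\mathbf l(j)}=\ip\bU\bV.
\]
Likewise, $uCov_n^2(\bX,\bX)=\ip\bU\bU$ and $uCov_n^2(\bY,\bY)=\ip\bV\bV$.

\begin{assumption}\label{D3}
$(\bU,\bV)$ converges in distribution to a Gaussian vector $(\bc,\bd)$ in $\mathbb R^{2N}$. For each pair $s<t$, the following limits exist and are finite:
\begin{gather*}
\sigma_x^2=\lim\var(U_{st})=\var(c_{st}),\qquad\sigma_y^2=\lim\var(V_{st})=\var(d_{st}),\\
\sigma_{xy}^2=\lim\cov(U_{st},V_{st})=\cov(c_{st},d_{st}).
\end{gather*}
\end{assumption}

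\begin{thm}\label{thm:key}
Under Assumptions \ref{D1} and \ref{D3}, the following limits hold jointly:
\begin{align*}
uCov_n^2(\bX,\bY)&\overset d\to\nu^{-1}\bc^T\bM\bd,\\
uCov_n^2(\bX,\bX)&\overset d\to\nu^{-1}\bc^T\bM\bc\overset d=\nu^{-1}\sigma_x^2\chi_\nu^2,\\
uCov_n^2(\bY,\bY)&\overset d\to\nu^{-1}\bd^T\bM\bd\overset d=\nu^{-1}\sigma_y^2\chi_\nu^2.
\end{align*}
Here $\bM$ is an orthogonal projection of rank $\nu$, and
\begin{equation}\label{law}
\begin{pmatrix}\bc\\ \bd\end{pmatrix}\sim N\left(\mathbf 0,\begin{pmatrix}\sigma_x^2\mathbf I_N&\sigma_{xy}^2\mathbf I_N\\ \sigma_{xy}^2\mathbf I_N&\sigma_y^2\mathbf I_N\end{pmatrix}\right).
\end{equation}
\end{thm}

\begin{remark}\label{rem:t}
Write $\bM=\bQ\bQ^T$ with $\bQ^T\bQ=\mathbf I_\nu$. Then $(\bQ^T\bc,\bQ^T\bd)$ consists of $\nu$ independent bivariate normal pairs. If $\sigma_x\sigma_y>0$ and $\sigma_{xy}^2=0$, the $t_{\nu-1}$ limit of the studentized statistic is therefore the classical law of the $t$ statistic for regression through the origin.

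Now take $k(x,y)=l(x,y)=(x-y)^2$. Then $\bU-p^{-1/2}\tau_X^2\bL_X$ is additive, and similarly for $\bV$. By \eqref{four} and \eqref{lead} below,
\[
S_n=\frac{\sqrt{pq}}{4\tau}\,uCov_n^2(\bX,\bY).
\]
Assumption \ref{D1} gives $\tau\asymp\sqrt{pq}$ and $\sigma_x^2=\lim4p^{-1}\sum_{i,i'}\cov^2(x_i,x_{i'})>0$, and likewise $\sigma_y^2>0$. So $\bc^T\bM\bd$ is a sum of independent variables without atoms, and $S_n\asymp_p1$. Under Assumptions \ref{D1}--\ref{D3} with these kernels, it follows that $\cR_n/S_n\overset p\to0$.
\end{remark}

\section{High Dimension Medium Sample Size}

We now let $n\wedge p\wedge q\to\infty$. The constants in \eqref{bounds} do not depend on $n$, so it is enough to take expectations.

\subsection{Distance Covariance and Variants}

Write
\[
\alpha_p^2=E[L_X(X,X')^2],\quad\gamma_p^2=E[L_X(X,X')^4],\quad\beta_q^2=E[L_Y(Y,Y')^2],\quad\lambda_q^2=E[L_Y(Y,Y')^4].
\]

\begin{assumption}\label{D4}
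Each of the following tends to zero:
\[
n\alpha_p,\quad n\beta_q,\quad\tau_X^2(\alpha_p\gamma_p+\gamma_p^2),\quad\tau_Y^2(\beta_q\lambda_q+\lambda_q^2),\quad\tau(\alpha_p\lambda_q+\gamma_p\beta_q+\gamma_p\lambda_q).
\]
\end{assumption}

\begin{thm}\label{thm:dcov2}
Let Assumption \ref{D1} hold and let $\gamma_p,\lambda_q$ be finite. For every $n\ge4$, the terms of the decomposition $dCov_n^2(\bX,\bY)=S_n+\cR_n$ satisfy
\[
E|S_n|\le\tfrac34\tau\alpha_p\beta_q,\qquad E|\cR_n|\le\tfrac32\tau(\alpha_p\lambda_q+\gamma_p\beta_q).
\]
Under Assumption \ref{D4}, therefore, $S_n=O_p(\tau\alpha_p\beta_q)$ and $\cR_n=O_p(\tau\alpha_p\lambda_q+\tau\gamma_p\beta_q)=o_p(1)$.
\end{thm}

\begin{thm}\label{thm:hcov2}
Under Assumptions \ref{D1} and \ref{D4}, the expansion \eqref{hexp} holds with
\[
\kappa_X\kappa_Y\overset p\to f'(1)g'(1),\qquad S_n=O_p(\tau\alpha_p\beta_q),\qquad\cR_n'=O_p(\tau\alpha_p\lambda_q+\tau\gamma_p\beta_q)=o_p(1).
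\]
If $f$ and $g$ have bounded first and second derivatives on $[0,\infty)$, the conditions $n\alpha_p\to0$ and $n\beta_q\to0$ can be weakened to $\alpha_p\to0$ and $\beta_q\to0$.
\end{thm}

The rates of \citet{ZYZS} contain the additional term $\tau\gamma_p\lambda_q$, so these two theorems imply theirs. The last sentence of Theorem \ref{thm:hcov2} covers the Gaussian and Laplacian kernels.

\begin{remark}
For large $n$, the remainder can be $o_p(1)$ and still exceed the null standard deviation of $S_n$. There is thus no conflict with \citet{GFLS21}, who show that distance correlation can detect purely nonlinear dependence when $n$ is large relative to the dimensions.
\end{remark}

\section{Conclusion}

The expansion \eqref{intro1} and the limit \eqref{intro2} have a common source in the identity \eqref{count}. It shows that $\mathcal U$-centered statistics depend on the data only through four-point contrasts, and the contrasts of squared distances are inner products of differences. The remainder is then controlled by the Cauchy--Schwarz inequality. We have not revisited the power approximations of \citet{ZYZS} or their martingale central limit theorem for growing $n$, which rest on different arguments.

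\appendix
\section{Technical Details}

\subsection{Proof of Proposition \ref{prop}}

\begin{proof}
Fix $s\ne u$ and sum the four terms of $\Delta\ba$ over the $(n-2)(n-3)$ admissible pairs $(t,v)$:
\begin{align*}
\sum_{t,v}\Delta\ba&=(n-2)(n-3)a_{su}-(n-3)(a_{s\cdot}-a_{su})-(n-3)(a_{u\cdot}-a_{su})\\
&\qquad+(a_{\cdot\cdot}-2a_{s\cdot}-2a_{u\cdot}+2a_{su})\\
&=(n-1)(n-2)\,\tilde a_{su}.
\end{align*}
This is \eqref{count}. Exchanging $s$ with $t$, or $u$ with $v$, reverses the sign of $\Delta\ba$. Hence the four terms of $\Delta\bb$ contribute equally to $\Ave(\Delta\ba\,\Delta\bb)$, and
\[
\tfrac14\Ave(\Delta\ba\,\Delta\bb)=\Ave(b_{su}\,\Delta\ba)=\frac1{n(n-3)}\sum_{s\ne u}b_{su}\tilde a_{su}=\nu^{-1}\bb^T\bM\ba.
\]
Since $\bb-\bM\bb$ is additive, the left side does not change when $\bb$ is replaced by $\bM\bb$. This proves \eqref{four} and shows that $\bM=\bM^T\bM$, so $\bM$ is an orthogonal projection.

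In \eqref{count}, the entry $a_{su}$ occurs only as the first term of each contrast. Every diagonal entry of $\bM$ is therefore $(n-3)/(n-1)$, and the rank, being the trace, is $N(n-3)/(n-1)=\nu$. Finally, $|\ip\ba\bb|\le\nu^{-1}|\ba|\,|\bb|\le3\|\ba\|\,\|\bb\|$, because $N/\nu=(n-1)/(n-3)\le3$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:dcov}}

\begin{proof}
(i) The product that defines $\cov_n^2(\mathcal X_i,\mathcal Y_j)$ splits into two independent factors, each with mean $2\cov(x_i,y_j)$. This gives unbiasedness. Next,
\[
\Delta\bL_X=-2\tau_X^{-2}(X_s-X_t)^T(X_u-X_v),
\]
and similarly for $Y$. Writing the two inner products in coordinates, we obtain from \eqref{four} that
\begin{equation}\label{lead}
\tfrac14\tau\ip{\bL_X}{\bL_Y}=S_n.
\end{equation}
The bound on $S_n$ follows from Proposition \ref{prop}.

Let $\bw_X$ be the array with entries $|X_s-X_t|/\tau_X-1$, and define $\bw_Y$ likewise. By \eqref{four}, constant arrays do not affect $\ip\cdot\cdot$, so $dCov_n^2(\bX,\bY)=\tau\ip{\bw_X}{\bw_Y}$. Corresponding entries $w$ of $\bw_X$ and $L$ of $\bL_X$ satisfy $L=w(2+w)$ and $w\ge-1$. Hence
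\begin{equation}\label{square}
|w|\le|L|,\qquad|w-L/2|=w^2/2\le L^2/2,
\end{equation}
and the same holds for $Y$. By \eqref{lead} and bilinearity,
\[
\cR_n/\tau=\ip{\bw_X-\tfrac12\bL_X}{\bw_Y}+\tfrac12\ip{\bL_X}{\bw_Y-\tfrac12\bL_Y}.
\]
Proposition \ref{prop} and \eqref{square} now give
\[
|\cR_n|\le3\tau\big(\tfrac12\|\bL_X^2\|\,\|\bL_Y\|+\tfrac14\|\bL_X\|\,\|\bL_Y^2\|\big)\le\tfrac32\cE_n.
\]

(ii) The arrays have a fixed number of entries. Each entry of $\bL_X$ is $O_p(a_p)$ and each entry of $\bL_Y$ is $O_p(b_q)$. Substituting these orders in \eqref{bounds} completes the proof.
\end{proof}

\subsection{Proof of Remark \ref{rem:ratio}}

\begin{proof}
Take $p=q$ and $X=Y=\varepsilon\sqrt{p+\xi}\,e_J$, where $e_1,\dots,e_p$ is the standard basis. Here $\varepsilon$, $\xi$ and $J$ are independent and uniform on $\{-1,1\}$, $(-1,1)$ and $\{1,\dots,p\}$, respectively. Every coordinate has mean zero and variance one, and $\tau=\tau_X^2=2p$.

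With probability tending to one, $J_1,\dots,J_n$ are distinct, and then $|X_s-X_t|^2=2p+\xi_s+\xi_t$. So Assumption \ref{D2} holds with $a_p=b_q=1/p$. On the same event $\bL_X$ is additive, whence $S_n=0$. By strict concavity of the square root, the contrast of $\sqrt{2p+\xi_s+\xi_t}$ is nonzero whenever $\xi_s\ne\xi_t$ and $\xi_u\ne\xi_v$. Thus \eqref{four} gives $\cR_n=dCov_n^2(\bX,\bX)>0$ almost surely on that event.
\end{proof}

\subsection{Proof of Theorem \ref{thm:hcov}}

\begin{proof}
At least half of the distances $|X_s-X_t|$ are no smaller than $\gamma_\bX$, and at least half are no larger. So at least half of the entries of $\bw_X$ have absolute value at least $|\gamma_\bX/\tau_X-1|$. By \eqref{square},
\begin{equation}\label{median}
|\rho_X^{-1}-1|\le\sqrt2\,\|\bL_X\|,
\end{equation}
and the same holds for $Y$.

Choose $K<\infty$ and an interval $I$, with $1$ in its interior, on which $|f'|$, $|f''|$, $|g'|$ and $|g''|$ are at most $K$. Let $\Omega$ be the event that $\rho_X,\rho_Y\in I\cap(0,2]$ and that all the ratios $|X_s-X_t|/\gamma_\bX$ and $|Y_s-Y_t|/\gamma_\bY$ lie in $I$. Put $a_{st}=r_{st}-f(\rho_X)$ and $b_{st}=h_{st}-g(\rho_Y)$, so that $hCov_n^2(\bX,\bY)=\ip\ba\bb$.

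An entry of $\ba$ has the form $a=f(\rho_X+\rho_Xw)-f(\rho_X)$. On $\Omega$ we have $|\kappa_X|\le2K$, and Taylor's theorem gives $|a|\le2K|w|$ and $|a-\kappa_Xw|\le2Kw^2$. By \eqref{square},
\[
|a|\le2K|L|,\qquad|a-\kappa_XL/2|\le3KL^2,
\]
and likewise for $\bb$. As in the proof of Theorem \ref{thm:dcov},
\[
\cR_n'/\tau=\ip{\ba-\tfrac12\kappa_X\bL_X}{\bb}+\tfrac12\kappa_X\ip{\bL_X}{\bb-\tfrac12\kappa_Y\bL_Y}.
\]
Proposition \ref{prop} therefore yields, for every $n\ge4$,
\begin{equation}\label{hbound}
|\cR_n'|\le18K^2\cE_n\quad\text{on }\Omega.
\end{equation}

Under Assumption \ref{D2} with $n$ fixed, all entries of $\bL_X$ and $\bL_Y$ tend to zero in probability. By \eqref{square} and \eqref{median}, $\rho_X,\rho_Y\overset p\to1$ and $P(\Omega)\to1$. Hence $\kappa_X\kappa_Y\overset p\to f'(1)g'(1)$, and the rates follow from \eqref{hbound} as in Theorem \ref{thm:dcov}(ii).
\end{proof}

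\subsection{Proof of Theorem \ref{thm:key}}

\begin{proof}
By Proposition \ref{prop}, the three statistics equal $\nu^{-1}\bU^T\bM\bV$, $\nu^{-1}\bU^T\bM\bU$ and $\nu^{-1}\bV^T\bM\bV$. Their joint convergence follows from the continuous mapping theorem. Given \eqref{law}, the chi-square laws follow because $\bM$ is an orthogonal projection of rank $\nu$.

It remains to prove \eqref{law}. Let $W$ be $U_{st}$ or $V_{st}$, and let $W'$ be $U_{uv}$ or $V_{uv}$, where $\{u,v\}\ne\{s,t\}$. We may assume that $t\notin\{u,v\}$. By the definition of $k_{st}(i)$ and $l_{st}(j)$, integrating $W$ over the $t$th observation gives zero. Therefore $E[W\psi(W')]=0$ for every bounded continuous $\psi$. Assumption \ref{D3} makes $W$ bounded in $L^2$, so $W\psi(W')$ is uniformly integrable and the identity passes to the Gaussian limit.

Taking $\psi=1$ shows that $(\bc,\bd)$ is centered. Taking $\psi(z)=\max\{-m,\min(z,m)\}$ and letting $m\to\infty$ shows, by dominated convergence, that coordinates belonging to different pairs are uncorrelated. The covariances within a pair are given by Assumption \ref{D3}.
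\end{proof}

\subsection{Proof of Theorems \ref{thm:dcov2} and \ref{thm:hcov2}}

\begin{proof}
We have $E\|\bL_X\|^2=\alpha_p^2$ and $E\|\bL_X^2\|^2=\gamma_p^2$, and similarly for $Y$. By the Cauchy--Schwarz inequality,
\[
E\big(\|\bL_X\|\,\|\bL_Y\|\big)\le\alpha_p\beta_q,\qquad E\,\cE_n\le\tau(\alpha_p\lambda_q+\gamma_p\beta_q).
\]
Theorem \ref{thm:dcov2} follows from \eqref{bounds} and Markov's inequality.

Theorem \ref{thm:hcov2} follows from \eqref{hbound} in the same way, once we know that $\rho_X,\rho_Y\overset p\to1$ and $P(\Omega)\to1$. The first fact follows from \eqref{median} as soon as $\alpha_p,\beta_q\to0$. It implies the second when we can take $I=[0,\infty)$, which proves the last assertion of the theorem. For general $I$, Assumption \ref{D4} gives
\[
E\max_{s<t}L_X(X_s,X_t)^2\le N\alpha_p^2\to0,
\]
and likewise for $Y$. By \eqref{square}, all the ratios in the definition of $\Omega$ then tend to $1$ uniformly in probability, so $P(\Omega)\to1$.
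\end{proof}

\end{document}
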